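\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator\E{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Remote Prediction from a Generative Model:\\
Polynomial-Time Codes and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In remote prediction, one node observes $X$ and sends a short description, from which
another node predicts $Y$. The optimal tradeoff between risk and rate is known up to a
logarithmic term, but the codes that attain it take exponential time to design and to
run. We ask how much of this tradeoff can be attained efficiently from a generative model
of the data, when $Y$ consists of $n$ arbitrarily dependent labels from an alphabet of
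size $q$. Suppose each label has $k$ plausible values given $X$. We give a polynomial-time
code that attains the optimal risk at $k$ times the optimal rate, up to the relative
entropy error of the model and $O(\log\log q)$ bits per label. One code does this for all
distributions, so the guarantee is also minimax. We then prove that the factor $k$ is
optimal, even for a perfect model and exponentially many calls to it. For $k=1$, it
follows that every source with a conditional sampler can be compressed under Hamming
distortion, in polynomial time, to within $O(\log\log q)$ bits per symbol of its
rate-distortion optimum. We show that a constant gap per symbol is unavoidable, already
for binary sources.
\end{abstract}

\section{Introduction}

Li, Wu, \"Ozg\"ur and El Gamal \cite{source} posed the problem of learning a
descriptor-estimator pair that predicts $Y$ from a rate-constrained description of $X$.
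They showed that the best pair is characterized, up to a logarithmic term, by minimizing
risk plus mutual information over test channels. Their code simulates the minimizing
channel by the strong functional representation lemma \cite{sfrl}. They also showed that
compressing the best unconstrained prediction can be far from optimal.

For a high-dimensional target, two obstacles separate this characterization from a
learning algorithm. The minimization ranges over channels with exponentially many outputs,
and the descriptor searches exponentially many candidates. What one can learn in high
dimension is a predictor of $Y$ from $X$, together with a generative model that fills in
missing coordinates. We ask whether these suffice to build a nearly optimal code.

Later work has sharpened the one-shot bounds \cite{li26,fhal} without removing these
obstacles. Simulating a general channel is computationally hard \cite{agustsson,wells}.
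Polar codes make it efficient when the coordinates are independent and the channel is
given \cite{sriramu,rowan}. Diffusion-based compression handles dependent data, but fixes
a Gaussian test channel \cite{theis,yang}. The annealing method of \cite{jalali} is
asymptotically optimal for stationary ergodic sources, with no polynomial bound on the
time it takes to converge. The closest guarantee that we know for arbitrary sources is
Ziv's \cite{ziv}: dithered quantization followed by lossless coding is within a constant
number of bits per sample of the best quantizer. It concerns squared error, for which one
quantizer suits every input. In classification the descriptor must decide, for each input,
which labels are worth their cost, and the cost of a label depends on which others are
sent.

In this paper, we determine how well this can be done, to first order in the size of a
label. The answer depends on the number $k$ of plausible values of each label.
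Theorem~\ref{thm:upper} gives a polynomial-time code that competes with all codes and
loses a factor $k$ in rate. Theorem~\ref{thm:lower} shows that no code with black-box
access to the model loses a smaller factor. It also shows that a perfect generative model
does not suffice to approach the rate-distortion function.

The algorithm minimizes the surprisal of a set of labels as if it were a submodular
function. It is not one, but a short entropy argument supplies the one inequality that the
minimization needs. The other ingredients are borrowed: Lov\'asz's extension
\cite{lovasz}, projected subgradient descent on it \cite{zinkevich,hazan}, and threshold
rounding for covering problems with submodular costs \cite{iwata,goel}. Lower bounds for
those problems hide a random set from a value oracle \cite{svitkina,iwata,goel}. We use
the same idea, but must realize it by a probability distribution and defeat all codes,
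including those that do not select labels.

\subsection*{Notation}
Logarithms are base 2, $[n]=\{1,\ldots,n\}$, $a^+=\max\{a,0\}$, and $h$ is the binary
entropy function. For $S\subseteq[N]$, $F_S$ is the subvector of $F$ indexed by $S$, and
$1_S$ is the indicator vector of $S$. The length of a description $M$ is $|M|$.

\section{Problem Formulation}

\subsection{Remote Prediction of Many Labels}

Let $(X,Y)\sim P$ with $Y=(Y_1,\ldots,Y_n)$. A descriptor $e$ maps $X$ to a
self-delimiting binary string $M$. An estimator $f$ maps $M$ to $\hat Y\in\A^n$, where
$|\A|=q\ge2$. Both may use common randomness $W$ independent of $(X,Y)$. The loss is
$\ell(\hat y,y)=\sum_i\ell_i(\hat y_i,y_i)$ with $\ell_i\in[0,1]$. As in \cite{source},
the risk, the rate and the risk-rate cost are
\[
L(e,f,P)=\E\ell(\hat Y,Y),\qquad R(e,P)=\E|M|,\qquad L_\lambda=L+\lambda R,
\]
where $\lambda>0$. Our benchmark is the optimal risk-information cost
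\[
\tilde L^*_\lambda(P)=\inf_{P_{\hat Y|X}}\bigl(\E\ell(\hat Y,Y)+\lambda I(X;\hat Y)\bigr).
\]
Every code has $L_\lambda(e,f,P)\ge\tilde L_\lambda^*(P)$ \cite[Theorem 1]{source}. For
an ambiguity set $\Gamma$, let
$L^*_\lambda(\Gamma)=\inf_{e,f}\sup_{P\in\Gamma}L_\lambda(e,f,P)$. No independence or
stationarity is assumed.

\subsection{Learning from a Generative Model}

The learning phase supplies two objects.

The first is a \emph{$k$-list predictor}, available to the descriptor. For each $x$ and
$i$, it returns distinct labels $F_{i1}(x),\ldots,F_{ik}(x)\in\A$ and scores
\[
0\le r_{i1}(x)\le\cdots\le r_{i,k+1}(x)\le1.
\]
Its estimate of the conditional risk of a label $a$ is $r_i(x,a)=r_{ij}(x)$ if
$a=F_{ij}(x)$, and $r_i(x,a)=r_{i,k+1}(x)$ if $a$ is not listed. Its error is
\[
\varepsilon(P)=\sum_{i=1}^n\E\max_{a\in\A}
\bigl|r_i(X,a)-\E[\ell_i(a,Y_i)\mid X]\bigr|.
\]
With $k=q-1$, any conditional risk can be represented exactly. For lossy compression under
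Hamming distortion, $k=1$ suffices. We regard $F=F(X)$ as a vector of $N=nk$
\emph{tokens}, with distribution $P_F$.

The second is a \emph{generative model}, a distribution $Q$ on $\A^N$. It is accessed only
through conditional samples. For every assignment of values to a subset of the tokens, $W$
contains a sequence of independent samples from $Q$ conditioned on that assignment. If the
assignment has probability zero, these entries are $\perp$. Either node may look up an
entry at unit cost, which amounts to running a conditional sampler with a shared seed.

A \emph{black-box code} is a pair $(e,f)$ that depends on $Q$ only through such lookups.
It may also use shared and private coins, and unlimited computation.

\section{Main Results}

Throughout, let
\[
K=\bigl\lceil\max\{\log(2q),\,1/\lambda\}\bigr\rceil,\qquad \beta=\lceil\log(K+1)\rceil .
\]
The natural scale is $1/\lambda=\Theta(\log q)$, at which one error costs about as much as
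one label. There $\beta=O(\log\log q)$.

\begin{thm}\label{thm:upper}
For every $k$-list predictor and every $\lambda>0$, there is a black-box code that runs in
time polynomial in $n$, $q$ and $1/\lambda$ and satisfies, for all $P$ and $Q$,
\begin{equation}\label{eq:main}
L(e,f,P)+\frac{\lambda}{k}R(e,P)\le\tilde L^*_\lambda(P)+2\varepsilon(P)
+\lambda\bigl(D(P_F\|Q)+8nk\beta\bigr).
\end{equation}
\end{thm}

The proof rests on a lemma about selecting tokens. Let $\mathcal C$ be a family of
nonempty subsets of $[N]$, each of size at most $k$. Let $w_C(x)\ge0$ be weights with
$\sum_{C\ni u}w_C(x)\le1$ for every $u\in[N]$. The penalty for sending only the tokens in
$S$ is
\[
\phi_x(S)=\sum_{C\in\mathcal C}w_C(x)\,\mathbf 1\{S\cap C=\emptyset\}.
\]

\begin{lemma}\label{lem:select}
There is an algorithm that selects $S\subseteq[N]$ and a description $M$ from which the
estimator recovers $(S,F_S)$. Each node makes at most $qNK^2$ lookups and runs in time
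polynomial in $N,q,K$ and $|\mathcal C|$. Moreover, let $V$ be any random variable jointly
distributed with $X$ that determines a set $S^*\subseteq[N]$ and the values $F_{S^*}$.
Then
\[
\E\Bigl[\phi_X(S)+\frac\lambda k|M|\Bigr]\le
\E\phi_X(S^*)+\lambda\bigl(I(X;V)+D(P_F\|Q)+7N\beta\bigr).
\]
\end{lemma}

\begin{IEEEproof}
We take $(X,V)$ independent of $W$ and assume $D(P_F\|Q)<\infty$. Define the convex
function
\[
\Phi(z)=\sum_{C}w_C(X)\Bigl(1-\sum_{u\in C}z_u\Bigr)^+,\qquad z\in[0,1]^N.
\]
It satisfies $\Phi(1_S)=\phi_X(S)$, and at each point it has a subgradient in $[-1,0]^N$.

\emph{The algorithm.} Start from $z^1=0$. For $t=1,\ldots,K^2$, do the following.
\begin{enumerate}
\item Give token $u$ the level $\sigma^t_u=\lfloor Kz^t_u\rfloor$. Order the tokens by
decreasing level, breaking ties by index.
\item For each token $u$, look up samples number $(t-1)q+1,\ldots,tq$ conditioned on the
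true values of the tokens that precede $u$. If $c(a)$ of them have $u$th token $a$, put
$p^t_u(a)=(1+c(a))/(2q)$. If the entries are $\perp$, let $p^t_u$ be uniform. Set
$g^t_u=-\log p^t_u(F_u)\in[0,K]$.
\item Take a subgradient $s^t\in[-1,0]^N$ of $\Phi$ at $z^t$. Let $z^{t+1}$ be the
projection of $z^t-K^{-2}(g^t+s^t/\lambda)$ onto $[0,1]^N$.
\end{enumerate}
Among the sets $S=\{u:\sigma^t_u\ge c\}$ with $t\in[K^2]$ and $c\in[K]$, choose one that
minimizes
\[
\Psi_t(S)=\frac1k\sum_{u\in S}g^t_u+\frac1\lambda\phi_X(S).
\]
Send $t$, $c$ and $\sigma^t$. Then send the tokens in $S$ in order, using a Shannon code
for $p^t_u$. Since $S$ is an initial segment of the order, the estimator can compute each
$p^t_u$ in turn. We have
\begin{equation}\label{eq:length}
|M|\le\sum_{u\in S}g^t_u+N+(N+3)\beta.
\end{equation}

\emph{Rounding.} Fix $t$ and put $\tilde z=\sigma^t/K$. Let $\omega$ be uniform on
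$(0,1/k)$, and let $S_\omega=\{u:\tilde z_u>\omega\}$, which is one of the candidate sets.
It contains $u$ with probability at most $k\tilde z_u$. It misses $C$ with probability
\[
\Bigl(1-k\max_{u\in C}\tilde z_u\Bigr)^+\le\Bigl(1-\sum_{u\in C}\tilde z_u\Bigr)^+.
\]
Since $0\le z^t_u-\tilde z_u\le1/K\le\lambda$, we obtain
\begin{equation}\label{eq:round}
\E_\omega\Psi_t(S_\omega)\le\langle g^t,\tilde z\rangle+\frac{\Phi(\tilde z)}\lambda
\le\langle g^t,z^t\rangle+\frac{\Phi(z^t)}\lambda+N.
\end{equation}

\emph{Descent.} The vector $\nabla^t=g^t+s^t/\lambda$ has entries in $[-K,K]$. Hence, for
every $v\in[0,1]$,
\[
(z_u^{t+1}-v)^2\le(z_u^t-v)^2-2K^{-2}\nabla^t_u(z^t_u-v)+K^{-2}.
\]
Summing over $t$ gives $K^{-2}\sum_t\nabla^t_u(z^t_u-v)\le1$. Take $v=\mathbf 1\{u\in
S^*\}$ and sum over $u$. By convexity of $\Phi$ and \eqref{eq:round}, the chosen pair
$(t,S)$ satisfies, with probability one,
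\begin{equation}\label{eq:descent}
\Psi_t(S)\le\frac1{K^2}\sum_{t'=1}^{K^2}\sum_{u\in S^*}g^{t'}_u
+\frac{\phi_X(S^*)}\lambda+2N.
\end{equation}

\emph{The entropy inequality.} It remains to bound the cost of the tokens in $S^*$ in an
order that was chosen without knowing $S^*$. We do so by subtracting the cost of the other
tokens from the total.

Fix $t$. The order in pass $t$ is a function of $X$ and of lookups from earlier passes.
Given these, $c(F_u)$ is binomial with parameters $q$ and $p$, where $p$ is the
conditional probability of $F_u$ under $Q$ given the preceding tokens. Such a variable
satisfies $\E[1/(1+c(F_u))]\le1/((q+1)p)$. Thus $\E[p/p^t_u(F_u)]\le2$, and by Jensen's
inequality $\E g^t_u\le1-\log p$. The probabilities $p$ multiply to $Q(F)$ in every order,
so
\begin{equation}\label{eq:total}
\E\sum_{u=1}^N g^t_u\le H(F)+D(P_F\|Q)+N.
\end{equation}
Now condition on $(V,\sigma^t,W)$. This fixes the order, the set $S^*$ and the values
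$F_{S^*}$. As a function of the remaining tokens, $\prod_{u\notin S^*}p^t_u(F_u)$ is then
a probability mass function. Cross entropy is at least entropy, so
\begin{equation}\label{eq:rest}
\E\sum_{u\notin S^*}g^t_u\ge H(F\mid V,\sigma^t,W)\ge H(F\mid V)-N\beta
\ge H(F)-I(X;V)-N\beta.
\end{equation}
Subtracting \eqref{eq:rest} from \eqref{eq:total} gives
\[
\E\sum_{u\in S^*}g^t_u\le I(X;V)+D(P_F\|Q)+N+N\beta.
\]
Insert this in \eqref{eq:descent} and use \eqref{eq:length}. The additive terms total at
most $4N+(2N+3)\beta$, which is at most $7N\beta$ because $\beta\ge2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
For $i\in[n]$ and $j\in[k]$, let $C_{ij}=\{(i,1),\ldots,(i,j)\}$, with weight
$r_{i,j+1}(x)-r_{ij}(x)$. Apply Lemma~\ref{lem:select}. For each $i$, the estimator
outputs the received token $F_{ij}$ with the smallest $j$, or a fixed label if it received
none. The weights telescope, so
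\[
\sum_ir_i(X,\hat Y_i)\le\sum_ir_{i1}(X)+\phi_X(S).
\]
Let $Y^*$ be the output of an arbitrary test channel. Put
$S^*=\{(i,j):Y^*_i=F_{ij}(X)\}$ and $V=(Y^*,S^*)$. Then $V$ determines $F_{S^*}$,
$I(X;V)\le I(X;Y^*)+N$, and
\[
\sum_ir_i(X,Y^*_i)=\sum_ir_{i1}(X)+\phi_X(S^*).
\]
Replacing the scores by the true conditional risks changes the expectation of each of the
two left sides by at most $\varepsilon(P)$. The lemma now gives \eqref{eq:main} after
taking the infimum over test channels.
\end{IEEEproof}

The code does not depend on $P$, and $\tilde L^*_\lambda(P)\le L^*_\lambda(\Gamma)$ for
every $P\in\Gamma$. This gives the minimax form of the result.

\begin{cor}\label{cor:minimax}
For every ambiguity set $\Gamma$, convex or not, the code of Theorem~\ref{thm:upper}
satisfies
\[
\sup_{P\in\Gamma}\Bigl(L+\frac\lambda kR\Bigr)\le L^*_\lambda(\Gamma)
+\sup_{P\in\Gamma}\bigl(2\varepsilon(P)+\lambda D(P_F\|Q)\bigr)+8\lambda nk\beta.
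\]
\end{cor}

Thus the optimization over test channels can be replaced by two standard learning problems:
estimate the conditional risks, and fit a model to the predictor's outputs under
logarithmic loss. The second needs only unlabeled data.

\begin{rem}
The sampler enters the analysis only through \eqref{eq:total}. One may instead train a
next-token predictor for each pass, on training inputs ordered by the earlier passes. It
may depend on $\sigma^t$, and it should give every token probability at least $1/(2q)$. If
its expected logarithmic loss is at most $H(F)+\Delta_t$, the same proof gives
\eqref{eq:main} with $D(P_F\|Q)$ replaced by the average of the $\Delta_t^+$. So $K^2$
rounds of supervised learning can take the place of the conditional sampler.
\end{rem}

We next show that both the factor $k$ and an additive term linear in $n$ are necessary. In
both parts the predictor is fixed, and the learning phase is perfect: $\varepsilon(P)=0$
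and $Q=P_F$.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $k\ge2$, $b\ge4$ and $q=k2^b$, and let each $\ell_i$ be the $0$--$1$ loss.
There are $\gamma>0$ and, for each large $n$, a $k$-list predictor with the following
property. For every black-box code with at most $2^{\gamma n}$ lookups, there is a
distribution $P$, with Bayes risk $L_0$, such that some code attains risk $L_0$ at rate at
most $nb/k+2n+2$, while the black-box code has
\[
R+bk\,(L-L_0)\ge n(b-3).
\]
\item[(b)] Let $X=Y\in\{0,1\}^n$, with Hamming loss, $F=X$ and $\lambda=1/2$. There is
$\gamma>0$ such that, for all large $n$ and every black-box code with at most $2^{\gamma n}$
lookups, some $P$ satisfies
\[
L_\lambda(e,f,P)\ge L^*_\lambda(\{P\})+0.11\,\lambda n.
\]
\end{enumerate}
\end{thm}

To compare (a) with Theorem~\ref{thm:upper}, take $\lambda=1/(bk)$ and $1\le k'<k$. The
black-box code has $L+\lambda R/k'\ge L_0+\lambda n(b-3)/k'$. The right side of
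\eqref{eq:main} is at most $L_0+\lambda n(b/k+O(k\log(bk)))$. For large $b$, therefore,
the factor $k$ in \eqref{eq:main} cannot be replaced by any smaller constant.

The hard source is a union of clusters, which a good code can exploit. We show that
conditional samples almost never return two members of the same cluster, so that the source
looks like an unstructured random set.

Fix a finite alphabet $\Sigma$, let $N=O(n)$, and let $\mu$ be uniform on $\Sigma^N$. A
\emph{subcube} is a subset of $\Sigma^N$ obtained by fixing some coordinates. Let $\theta$
be a finitely valued random parameter, and let $\nu_\theta$ be distributions on $\Sigma^N$
with $\E\nu_\theta=\mu$. Fix constants $c,\eta,\xi>0$ and $\kappa\in(0,1)$. Assume that,
for every $x$ and every subcube $B$,
\begin{equation}\label{eq:spread}
\Pr\bigl\{\nu_\theta(B)>\mu(B)^\kappa2^{\eta n}\,\big|\,x\bigr\}\le2^{-\xi n},
\end{equation}
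where $\theta$ has its posterior distribution given that a sample from $\nu_\theta$ equals
$x$. Put
\[
\Lambda=2^{cn},\qquad m=2^{(\kappa c-2\eta)n},\qquad J=\Lambda/m.
\]
The \emph{clustered source} has $\mathrm{Poisson}(J)$ independent clusters. Each has its
own parameter $\theta$ and $\mathrm{Poisson}(m)$ members drawn independently from
$\nu_\theta$. The input $X$ is a uniformly chosen member, and the lookups return
conditional samples of $X$. The number of members has mean $\Lambda$ and variance
$\Lambda(1+m)=o(\Lambda^2)$. So with probability $1-o(1)$ there are at least $\Lambda/2$
members and at most $2J$ clusters.

\begin{lemma}\label{lem:hide}
Let $d:\Sigma^N\times\A^n\to[0,\infty)$ satisfy $\E_\mu2^{-d(X,\hat y)}\le2^{-c'n}$ for all
$\hat y$, where $\eta<c'\le c$. Let $\gamma<\min\{\xi,\eta\}/2$. For every black-box code
with at most $2^{\gamma n}$ lookups, with probability $1-o(1)$ over the clustered source,
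\[
\E\bigl[|M|+d(X,\hat Y)\bigr]\ge(c'-2\eta)n.
\]
\end{lemma}

\begin{IEEEproof}
We compare with the \emph{scattered source}, whose members form a Poisson process with mean
measure $\Lambda\mu$. Let $\mathcal E$ be the event that there is at least one member and
$|M|+d(X,\hat Y)>(c'-\eta)n$. All $o(1)$ terms below are uniform over codes.

\emph{Step 1: the scattered source is incompressible.} Let $Z_{\hat y}$ be the sum of
$2^{-d(x,\hat y)}$ over its members $x$. Since $e^s-1\le2s$ on $[0,1]$, we have
$\E e^{Z_{\hat y}}\le\exp(2\Lambda2^{-c'n})$. A union bound over the $q^n$ outputs shows
that, with probability $1-o(1)$, all $Z_{\hat y}$ are at most $2\Lambda2^{-c'n}+n^2$ and
there are at least $\Lambda/2$ members. For such a source,
$\max_{\hat y}\E2^{-d(X,\hat y)}\le6n^22^{-c'n}$.

Fix $W$ and all coins, which are independent of $X$ given the source. Summing over
descriptions and using Kraft's inequality gives
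$\E2^{-|M|-d(X,\hat Y)}\le6n^22^{-c'n}$. By Markov's inequality, $\mathcal E$ has
probability $1-o(1)$.

\emph{Step 2: the lookups depend on a small region.} View the two nodes as a single
algorithm. Count the drawing of $X$ as its first lookup, ignore repeated lookups, and pad
so that there are exactly $T=\lfloor2^{\gamma n}\rfloor+1$. Give each member $T$ independent
marks, uniform on $[0,1]$. Answer the $j$th lookup, of a subcube $B_j$, by the member of
$B_j$ with the smallest $j$th mark. The choice of $B_j$ does not involve the $j$th marks,
so the answers have the correct joint distribution. Let
\[
\tau_j=\min\Bigl\{1,\frac{n^2}{\Lambda\mu(B_j)}\Bigr\},\qquad
U_j=\{\text{marked points in $B_j$ with $j$th mark at most $\tau_j$}\},
\]
and let $U=\bigcup_jU_j$. Let $\mathcal G$ be the event that each $U_j$ contains at most
$4n^2$ members, and at least one if $\tau_j<1$. On $\mathcal G$, the $j$th answer is
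determined by the members in $U_j$.

For the scattered source, $\mathcal G$ has probability $1-o(1)$. Indeed, there are
$2^{O(n)}$ subcubes. By Chernoff's bound, with probability $1-o(1)$ every subcube with
$\Lambda\mu(B)\ge n^2$ has between half and twice its expected number of members, and every
other subcube has at most $2n^2$. Given this and the past, the number of members in $U_j$
is binomial with mean at most $2n^2$, and at least $n^2/2$ if $\tau_j<1$. Each lookup thus
violates $\mathcal G$ with probability $e^{-\Omega(n^2)}$.

\emph{Step 3: on such a region the two sources nearly agree.} Fix any sequence
$B_1,\ldots,B_T$, and hence $U$. For a marked point $\zeta$ at location $x$, let
$p(\zeta)$ be the probability that a member at $\zeta$ has another member of its cluster in
$U$. By the Mecke formula \cite{last}, the other members form a Poisson process with mean
measure $m\nu_\theta$ and independent marks, where $\theta$ has its posterior distribution
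given $x$. Since $\min\{1,s\}\le s^\kappa$, we have
$\tau_j\le n^2(\Lambda\mu(B_j))^{-\kappa}$. Then \eqref{eq:spread} gives
\[
p(\zeta)\le\sum_{j=1}^T\bigl(2^{-\xi n}+m\,\mu(B_j)^\kappa2^{\eta n}\tau_j\bigr)
\le T\bigl(2^{-\xi n}+n^22^{-\eta n}\bigr)=:\bar p.
\]

Let $\rho$ be the mean measure of the marked members in $U$, which is the same for both
sources. The clusters with exactly one member in $U$ contribute a Poisson process with mean
measure $(1-p)\rho$. The number of clusters with two or more members in $U$ is independent
of this process, and is Poisson with mean at most $\int p\,d\rho$. It therefore vanishes
with probability at least $\exp(-\int p\,d\rho)$.

Relative to the scattered source on $U$, the Poisson process with mean measure $(1-p)\rho$
has density $\exp(\int p\,d\rho)\prod_\zeta(1-p(\zeta))$, where the product is over its
points. The two exponentials cancel. Hence, for every event $\mathcal H$ that depends only
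on the members in $U$ and forces their number to be at most $4n^2T$,
\begin{equation}\label{eq:compare}
\Pr_{\rm clustered}(\mathcal H)\ge(1-4n^2T\bar p)\Pr_{\rm scattered}(\mathcal H).
\end{equation}

\emph{Step 4: conclusion.} Fix the coins and a sequence $B_1,\ldots,B_T$. By induction on
$j$, the event that the algorithm makes exactly these lookups and that
$\mathcal E\cap\mathcal G$ occurs depends only on the members in $U$. Apply
\eqref{eq:compare}, sum over sequences, and average over the coins. Our choice of $\gamma$
gives $n^2T\bar p\to0$, so $\mathcal E$ has probability $1-o(1)$ for the clustered source
as well. By Markov's inequality, its conditional probability given the source is $1-o(1)$
with probability $1-o(1)$. The claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $|\Sigma|=2^b$, $\A=[k]\times\Sigma$ and $X\in\Sigma^{[n]\times[k]}$. Put
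$F_{ij}=(j,X_{ij})$. Given $X$, let $Y_i$ be uniform on $\{F_{i1},\ldots,F_{ik}\}$. A
listed label has conditional risk $1-1/k$, and any other label has conditional risk $1$.
These scores give an exact predictor, and $L_0=n(1-1/k)$. Let $d(x,\hat y)$ be $b$ times
the number of $i$ for which $\hat y_i$ is not listed. Then $\E d=bk(L-L_0)$, and
$\E_\mu2^{-d}\le(2\cdot2^{-b})^n$. Take $c=b$, $c'=b-1$, $\eta=1$ and $\kappa=1-1/k$.

Let $\theta$ consist of independent uniform pairs $(j_i,a_i)\in[k]\times\Sigma$, $i\in[n]$.
Let $\nu_\theta$ be uniform on $\{x:x_{ij_i}=a_i\text{ for all }i\}$. Given a sample $x$,
the $j_i$ are still independent and uniform. Suppose $B$ fixes the coordinates in a set
$A$. By Hoeffding's inequality, at most $|A|/k+n/b$ of the coordinates $(i,j_i)$ lie in
$A$, except with probability $e^{-2n/b^2}$. In that case
\[
\nu_\theta(B)\le2^{-b(\kappa|A|-n/b)}=\mu(B)^\kappa2^n,
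\]
which proves \eqref{eq:spread}. Lemma~\ref{lem:hide} gives the lower bound $n(b-3)$.

A code that knows the clusters sends the index of a cluster containing $X$, and outputs
$\hat Y_i=(j_i,a_i)$. Its risk is $L_0$. With probability $1-o(1)$, its rate is at most
$\log J+2=nb/k+2n+2$. Some realization of the source satisfies both bounds.

(b) Let $d$ be twice the Hamming distance, so that $L_\lambda=\lambda\E[|M|+d]$ and
$\E_\mu2^{-d}=(5/8)^n$. Take $c=c'=\log(8/5)$, $\kappa=h(1/8)$ and $\eta=0.001$. Let
$\theta$ be uniform on $\{0,1\}^n$, and let $\nu_\theta$ flip each bit of $\theta$
independently with probability $1/8$.

Suppose $B$ fixes the coordinates in $A$. Given $x$, the bits of $\theta$ in $A$ disagree
with these fixed values independently, each with probability at least $1/8$. So the number
$w$ of disagreements is at least $|A|/8-\eta n/3$, except with probability
$e^{-2\eta^2n/9}$. In that case
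\[
\nu_\theta(B)=(7/8)^{|A|}\,7^{-w}\le2^{-\kappa|A|}2^{\eta n},
\]
which proves \eqref{eq:spread}. By Lemma~\ref{lem:hide}, the black-box code has
$\E[|M|+d]\ge(c-2\eta)n$.

A code that knows the clusters sends the index of the center $\theta$ nearest to $X$. The
expected number of members farther than $(1/8+\eta)n$ from their own center is
$o(\Lambda)$. So with probability $1-o(1)$, this code has
\[
\E[|M|+d]\le\bigl(c(1-\kappa)+1/4+4\eta+o(1)\bigr)n.
\]
The two bounds differ by $(c\kappa-1/4-6\eta-o(1))n$. Since $c\kappa>0.368$, this exceeds
$0.11n$ for large $n$.
\end{IEEEproof}

\begin{rem}
The factor $k$ is exact, but the additive term is not. For $k=1$, we have not determined
whether the necessary loss per label is bounded or grows like $\log\log q$. Because of this
term, Theorem~\ref{thm:upper} is informative when the labels carry many bits each. Also,
Theorem~\ref{thm:lower} limits the use of a model through conditional samples. It says
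nothing about algorithms that inspect a short description of the model.
\end{rem}

\section{Applications}

\subsection{Rate-constrained Regression with a General Loss}

Let the predictions be real numbers in $[0,1]$, and suppose that
\[
\E[\ell_i(a,Y_i)\mid X=x]=r_i(x)+\rho_i\bigl(x,|a-\bar Y_i(x)|\bigr),
\]
where $\bar Y_i(x)\in[0,1)$ and $\rho_i(x,\cdot):[0,1]\to[0,1]$ is nondecreasing. The
descriptor knows $\bar Y_i$ and $\rho_i$. Squared error has this form. Here $\rho_i$ need
not be convex, and it may depend on $x$, so different inputs may call for very different
resolutions. Fix positive integers $s$ and $J$, and put $B=sJ$ and $q=2^B$. Use the $N=nJ$
tokens $F_{ij}=\lfloor2^{sj}\bar Y_i\rfloor$, $j\in[J]$.

\begin{prop}\label{prop:reg}
There is a black-box code, running in time polynomial in $n$, $2^B$ and $1/\lambda$, with
\[
L_\lambda(e,f,P)\le\tilde L^*_\lambda(P)+\sum_i\E\rho_i(X,2^{-B})
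+\lambda\bigl(D(P_F\|Q)+O(n(s+J\beta))\bigr).
\]
\end{prop}

With $s$ of order $\sqrt{B\beta}$, the overhead is $O(\sqrt{B\beta})$ bits for each
coordinate of $B$ bits, for every source and every such loss.

\begin{IEEEproof}
Apply Lemma~\ref{lem:select} with $k=1$, giving the set $\{(i,j)\}$ the weight
$\rho_i(x,2^{-s(j-1)})-\rho_i(x,2^{-sj})$. For each $i$, the estimator outputs
$2^{-sj}F_{ij}$ for the largest $j$ received, or $0$ if it received none. The weights
telescope, so its conditional risk is at most
$\sum_i\bigl(r_i(X)+\rho_i(X,2^{-B})\bigr)+\phi_X(S)$.

Let $Y^*$ be the output of any test channel. Let $j_i$ be the least $j\in\{0,\ldots,J\}$
with $2^{-sj}\le|Y^*_i-\bar Y_i|$, or $J$ if there is none. Put
$S^*=\{(i,j):j\le j_i\}$. Then $\phi_X(S^*)\le\sum_i\rho_i(X,|Y^*_i-\bar Y_i|)$.

If $j_i\ge1$, then $|Y^*_i-\bar Y_i|<2^{-s(j_i-1)}$. Given $(Y_i^*,j_i)$, the token
$F_{ij_i}$ therefore takes at most $2^{s+1}+1$ values, and it determines the coarser
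tokens. So $V=(Y^*,S^*,F_{S^*})$ satisfies
\[
I(X;V)\le I(X;Y^*)+n\bigl(s+2+\log(J+1)\bigr),
\]
and the lemma completes the proof.
\end{IEEEproof}

\subsection{Rate-constrained Classification}

Let each $\ell_i$ be the $0$--$1$ loss, and let $1/\lambda=O(\log q)$.

First suppose that $Y=X\in\A^n$, which is lossy compression under Hamming distortion. The
predictor $F=X$ is exact with $k=1$, and Theorem~\ref{thm:upper} reads
\[
L_\lambda(e,f,P)\le\tilde L^*_\lambda(P)+\lambda\bigl(D(P\|Q)+O(n\log\log q)\bigr).
\]
So a model that is good for lossless compression yields a good lossy code in polynomial
time, whatever the dependence among the symbols. By Theorem~\ref{thm:lower}(b), the last
term cannot be replaced by $o(n)$.

Next suppose that, given $X$, each $Y_i$ equals one of two candidates. This is the
$n$-label form of the example in \cite[Section IV-B]{source}. There, compressing the more
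likely candidate can require an unbounded multiple of the optimal rate, because the less
likely one may be much cheaper to describe. With $n$ dependent labels, there are $2^n$ ways
to choose among the candidates. Theorem~\ref{thm:upper} finds a choice whose rate is within
a factor $2$, up to the additive terms in \eqref{eq:main}. Theorem~\ref{thm:lower}(a),
whose source has exactly this form when $k=2$, shows that no efficient black-box code can
guarantee a smaller factor.

\end{document}
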